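\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{prop}[master]{Proposition}
\newtheorem{thm}[master]{Theorem}
\newtheorem{fact}[master]{Fact}
\newtheorem{lem}[master]{Lemma}
\newtheorem{question}[master]{Question}
\newtheorem{claim}[master]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[master]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[master]{Remark}
\numberwithin{equation}{section}

\newcommand{\Inf}{[\omega]^\omega}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Canonization on Ramsey conull sets]{Canonization of countable Borel equivalences on Ramsey conull sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every countable Borel equivalence relation $E$ becomes hyperfinite in the presence of a Ramsey generic parameter: $E\times E_0$ is hyperfinite on a Borel set all of whose vertical sections are Ramsey conull. The same proof shows in ZF that, given a nonprincipal ultrafilter on $\omega$, every action of a countable group on a set of reals generates an ultralimit of finite equivalence relations. We also observe that Turing equivalence is not hyperfinite on any Ramsey conull set, which answers a question of Bursics and Vidny\'anszky.
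\end{abstract}
\maketitle

\section*{Introduction}
Working within the program of \cite{KSZ}, Doucha \cite{Do} canonized analytic equivalence relations below a condition of the Carlson-Simpson forcing. For countable Borel equivalence relations, canonization below a condition is by now well understood. Such a relation is hyperfinite on some Ellentuck cube by the work of Mathias and Soare (see \cite[Theorem 8.17]{KSZ}), it is the identity on some cube of infinite partitions \cite{PW}, and it is hyperfinite on some cube of any topological Ramsey space \cite{BV}. See also \cite{We} for the equivalence of Mathias generics over a countable model.

These theorems produce a positive set, and they do not see what the relation does between different cubes. For instance, let $E$ be any countable Borel equivalence relation on a space $Z$, take disjoint cubes indexed by $Z$, and glue them along $E$. The result is a copy of $E\times E_0$, and on each of the cubes it is just $E_0$. For Baire category there is a global theorem: every countable Borel equivalence relation is hyperfinite on a comeager set (Hjorth--Kechris, Sullivan--Weiss--Wright, Woodin; see \cite[Theorem 12.1]{KM}). Bursics and Vidny\'anszky \cite[Problem 5.1]{BV} asked whether every countable Borel equivalence relation on $\Inf$ is hyperfinite on a Ramsey conull Borel set.

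We shall see that Martin's cone theorem quickly gives a negative answer (Proposition \ref{turing}). Our main result is that the answer is positive for all the relations obtained by gluing, however complicated $E$ is.

\begin{thm}\label{intromain}
Let $E$ be a countable Borel equivalence relation on a standard Borel space $Z$. There is an $E\times E_0$-invariant Borel set $C\subseteq Z\times\Inf$ such that $C_z$ is Ramsey conull for every $z\in Z$ and $(E\times E_0)\upharpoonright C$ is hyperfinite.
\end{thm}

The proof of generic hyperfiniteness in \cite{KM} shows that a Cohen generic parameter makes $E$ hyperfinite. A random parameter does not, by Fubini's theorem applied to a free measure preserving action of $F_2$. Since Mathias forcing adds no Cohen reals, Theorem \ref{intromain} needs a different mechanism. The one we use has the following consequence, in which there is no definability assumption.

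\begin{thm}[ZF]\label{introzf}
Assume that there is a nonprincipal ultrafilter on $\omega$. Let a countable group $\Gamma$ act on a set $Z\subseteq 2^\omega$, with orbit equivalence relation $E$. Then there are an ultrafilter $\mathcal V$ on $\omega$ and equivalence relations $F_n\subseteq E$ with finite classes such that
\[xEy\iff\{n:xF_ny\}\in\mathcal V.\]
Consequently, $Z/E$ can be linearly ordered, and for every finite $k$:
\begin{enumerate}
\item a graph contained in $E$ is $k$-colorable if all its finite subgraphs are;
\item if the action is free, then $Z$ maps equivariantly into every nonempty subshift of $k^\Gamma$.
\end{enumerate}
\end{thm}

For hyperfinite $E$ this is immediate. The point is that a single ultrafilter on $\omega$ suffices for all $E$, for example for the shift of $F_2$ and for Turing equivalence.

\section{Preliminaries and basic notions}
A Borel equivalence relation is \emph{hyperfinite} if it is an increasing union of a sequence of Borel equivalence relations with finite classes. By $E_0$ we denote equality modulo finite sets on $\Inf$. For a finite $s\subseteq\omega$ and an infinite $b$ above $s$, let $[s,b]=\{x\in\Inf:s\subseteq x\subseteq s\cup b\}$. A set $D\subseteq\Inf$ is \emph{Ramsey conull} if for every $[s,b]$ there is an infinite $b'\subseteq b$ with $[s,b']\subseteq D$. Every open dense subset of the poset $(\Inf,\subseteq^*)$ is Ramsey conull, and a countable intersection of open dense sets is open dense.

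We recall the notation of \cite{CaSi,Do}. Let $A$ be a finite alphabet with at least two letters. Then $(\omega)^\alpha_A$ is the set of partitions of $A\cup\omega$ that separate the letters and have $\alpha$ free blocks, i.e.\ blocks without a letter. The Carlson-Simpson forcing is $(\omega)^\omega_A$ ordered by coarsening. A \emph{cube} in $(\omega)^\alpha_A$ is the set of its elements that are coarser than a given condition. A cube in $\Inf$ is a set of the form $[b]^\omega$. In each of these spaces, a conull set meets every cube.

\begin{prop}\label{turing}
Let $C$ be a Borel subset of $\Inf$, $(\omega)^0_A$ or $(\omega)^\omega_A$ that meets every cube. Then Turing equivalence is not hyperfinite on $C$, and arithmetic equivalence on $C$ is a universal countable Borel equivalence relation.
\end{prop}

The proof is independent of the main theorem and is given at the end of the paper.

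From now on, $E$ is a countable Borel equivalence relation on $Z$. We may assume that $Z$ is a Borel subset of $2^\omega$, ordered lexicographically. By the Feldman--Moore theorem, $E$ is induced by a Borel action of a countable group $\Gamma=\{\gamma_i:i\in\omega\}$.

\begin{defin}[Large sets]
A Borel set $C\subseteq Z\times\Inf$ is \emph{large} if every section $C_z$ is open dense in $(\Inf,\subseteq^*)$ and depends only on the $E$-class of $z$.
\end{defin}

A countable intersection of large sets is large.

\begin{defin}[Admissible objects]
Let $Z^{[k]}$ be the set of $k$-tuples $\bar x$ of $E$-related points. An \emph{admissible function} on $Z^{[k]}$ is a Borel function $f(\bar x,b)$ with values in a Euclidean space, defined whenever $(x_0,b)$ lies in some fixed large set, such that
\[f(\bar x,b')=f(\bar x,b)\quad\text{for all infinite } b'\subseteq^* b.\]
Sets and relations are admissible if their characteristic functions are. A function on an admissible set is admissible if its extension by zero is.
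\end{defin}

We usually suppress the parameter $b$, and an assertion about admissible objects is meant to hold on a large set. Only countably many objects and assertions will occur, so one large set will serve for all of them. Borel objects not depending on $b$ are admissible. So is anything defined from countably many admissible objects by Borel operations on their values and by quantification over an $E$-class. Ramsey's theorem provides one more operation.

\begin{lem}\label{limits}
Let $r\geq1$ and let $f_s$, $s\in[\omega]^r$, be admissible functions on $Z^{[k]}$ with values in a fixed compact set. Then the limit of $f_s(\bar x,b)$, for $s\in[b]^r$ with $\min s\to\infty$, exists on a large set and is an admissible function.
\end{lem}
\begin{proof}
Consider the set of pairs $(z,b)$ such that all $f_s$ are defined and the limit exists for all tuples from the class of $z$. It is Borel, $E$-invariant, and its sections are closed under $\subseteq^*$. Shrinking $b$ does not change the values $f_s(\bar x,b)$, and a class has only countably many tuples. So Ramsey's theorem, applied to finer and finer finite partitions of the compact set, and a diagonalization show that the sections are dense. The limit does not change when $b$ is replaced by $b'\subseteq^*b$.
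\end{proof}

We denote this limit by $\lim_s f_s$, and we take limits of sets via their characteristic functions. The following two properties are clear.
\begin{itemize}
\item[(L1)] For a fixed $b$, all the limits over $[\omega]^r$ are taken along one proper filter, along which $\min s\to\infty$. So they preserve closed conditions on finitely many values.
\item[(L2)] The limit over $s=\{n_1<\dots<n_r\}$ equals the iterated limit $\lim_{n_1}\cdots\lim_{n_r}$. In particular, $\lim_{n<m}(f_n,f_m)=(f,f)$, where $f=\lim_nf_n$.
\end{itemize}

Graphs are symmetric and irreflexive. An \emph{$\ell$-path} is a path with $\ell$ distinct vertices. We shall need the following standard fact, together with its explicit proof.

\begin{fact}[\cite{KST}]\label{color}
A Borel graph on $Z$ of bounded degree has a proper Borel coloring with finitely many colors.
\end{fact}

Indeed, label $x$ by its shortest initial segment that no neighbor of $x$ extends. Then go through the countably many labels, and give each point the least color not yet used by its neighbors.

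\section{Canonization}
The following is the precise form of Theorem \ref{intromain}.

\begin{thm}\label{main}
There is a large set $C\subseteq Z\times\Inf$ such that $(E\times E_0)\upharpoonright C$ is hyperfinite.
\end{thm}

\begin{remark}
Each set $C^b=\{z:(z,b)\in C\}$ is Borel and invariant, and $E$ is hyperfinite on it. If $b$ is a Mathias real, then $C^b$ contains all the points of the ground model. Similarly, every set of size less than the distributivity number $\mathfrak h$ is contained in some $C^b$.

For a Carlson-Simpson condition $X$, let $b(X)$ be the set of minima of its free blocks. The sets $C^{b(X)}$ grow as the condition gets stronger, and every point of $Z$ belongs to $C^{b(X)}$ for an open dense set of conditions $X$.
\end{remark}

\begin{defin}[Separators]
Let $G\subseteq E$ be a Borel graph. A \emph{separator} of $G$ is an admissible set $W\subseteq Z$ such that the graph $G\setminus W$ induced on $Z\setminus W$ has finite components. A \emph{limit separator} is a set of the form $\lim_s W_s$, where $W_s$, $s\in[\omega]^2$, are separators.
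\end{defin}

Everything rests on the next lemma.

\begin{lem}\label{mainlem}
The empty set is a limit separator of every Borel graph $G\subseteq E$ of bounded degree.
\end{lem}

We first derive the theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G_i$ join distinct points $x,y$ if $y=\gamma_j^{\pm1}x$ for some $j\leq i$. Take separators $W^i_{nm}$ of $G_i$ with $\lim_{n<m}W^i_{nm}=\emptyset$. For $s=\{i<n<m\}$, let $F_s$ be the equivalence relation whose classes are the components of $G_i\setminus W^i_{nm}$ and the singletons of $W^i_{nm}$. It is admissible, has finite classes, and is contained in $E$. Any two distinct $E$-related points are adjacent in almost all $G_i$, so (L2) gives
\begin{equation}\label{ultra}
\lim_{s\in[\omega]^3}F_s=E.
\end{equation}

Fix a large set $C$ on which all this holds, and display the parameter by writing $F^b_s$. Let $s_l(b)$ consist of the three least elements of $b\setminus l$. On $C$, define
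\[(x,b)\,R_l\,(y,b')\iff b\setminus l=b'\setminus l\ \text{ and }\ x\,F^b_{s_l(b)}\,y.\]
Since $F_s^b=F_s^{b'}$ whenever $bE_0b'$, this is a Borel equivalence relation with finite classes. It is contained in $E\times E_0$. By \eqref{ultra}, any two $E\times E_0$-related points of $C$ are $R_l$-related for all large $l$. So $(E\times E_0)\upharpoonright C$ is the increasing union of the relations $\bigcap_{l\geq k}R_l$.
\end{proof}

It remains to prove Lemma \ref{mainlem}. Fix $G$ and a bound $d\geq1$ on its degrees. We shall construct admissible maps $c_n$ from $Z$ into a fixed sphere such that, for $n<m$, the set where $c_n$ and $c_m$ are close has finite components. By compactness, $c_n(x)$ and $c_m(x)$ have the same limit for every $x$, and the lemma follows.

Choosing $c_m$ against its predecessors is an instance of the Lov\'asz Local Lemma. The Borel version of that lemma holds under subexponential growth \cite{CGMPT}, but fails in general \cite{CJMST}. We therefore use the above idea twice. First we use it in an approximate form, to get finitely many limit separators such that each point lies in a small fraction of them. Then we use these separators to construct the maps $c_m$ exactly.

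\subsection{Separators that are small on average}
A \emph{flow} is an admissible function $\phi$ on the ordered edges of $G$ with $\phi(x,y)=-\phi(y,x)$. Given $K\geq1$ and an admissible weight $w:G\to[1/K,K]$, not necessarily symmetric, we put
\[\dv\phi(x)=\sum_{y:\,(x,y)\in G}w(x,y)\phi(x,y).\]
In the next three claims, $K$, $w$ and $\delta\in(0,1)$ are arbitrary, and $M=K+1/\delta$. The equation in the first proof is a weighted graph version of the total variation equation of \cite{ROF}.

\begin{claim}\label{cut}
Let $Y\subseteq Z$ and $g:Y\to[-1,1]$ be admissible. There are an admissible set $L\subseteq Y$ and a flow $\phi$ with $|\phi|\leq1$, supported on the edges inside $Y$, such that:
\begin{enumerate}[(i)]
\item $\dv\phi\geq g$ on $L$, and $\dv\phi\leq g$ on $Y\setminus L$;
\item $\phi(x,y)=1$ for every edge with $x\in Y\setminus L$ and $y\in L$.
\end{enumerate}
\end{claim}
\begin{proof}
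Fix $n$. For a bounded $u:Y\to\mathbb R$ and an edge $(x,y)$ inside $Y$, let $\phi^u(x,y)$ be $n(u(x)-u(y))$ truncated to $[-1,1]$. On the other edges let $\phi^u=0$. With $\tau=1/(1+ndK)$, put
\[\Theta u=(1-\tau)u-\tau\dv\phi^u+\tau g.\]
By the choice of $\tau$, the operator $\Theta$ is order preserving. Also $\Theta(u+a)=\Theta u+(1-\tau)a$ for constants $a$. Hence $\Theta$ is a contraction in the supremum norm, and it maps $[-1,1]^Y$ into itself. Its iterates starting from $0$ converge to an admissible $u_n:Y\to[-1,1]$. With $\phi_n=\phi^{u_n}$ we have $u_n+\dv\phi_n=g$.

Let $u=\lim_nu_n$ and $\phi=\lim_n\phi_n$. By (L1), $u+\dv\phi=g$, and $\phi(x,y)=1$ on every edge inside $Y$ with $u(x)>u(y)$. Take $L=\{x\in Y:u(x)\leq0\}$.
\end{proof}

The next proof is a greedy covering argument in the spirit of \cite{OW}.

\begin{claim}\label{layers}
Let $B_1,\dots,B_N\subseteq Z$ be admissible sets such that each point lies in at most $\delta^2N$ of them. There are an admissible set $S$ and a flow $\phi$ with
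\begin{equation}\label{small}
|\phi|\leq M,\qquad \one_S\leq 2K\delta+\dv\phi,
\end{equation}
and an admissible map $i:Z\setminus S\to\{1,\dots,N\}$, constant on the components of $G\setminus S$, such that $x\notin B_{i(x)}$ for all $x\notin S$.
\end{claim}
\begin{proof}
Let $Y_0=Z$. For $i=1,\dots,N$, apply Claim \ref{cut} to $Y_{i-1}$ and $g=\one_{B_i}-\delta$ to get $L_i$ and $\phi_i$, and put $Y_i=Y_{i-1}\setminus L_i$. Let $\phi_i'$ and $\phi_i''$ be the parts of $\phi_i$ supported on the edges inside $L_i$ and inside $Y_i$, respectively.

Let $S'$ consist of the points that, for some $i$, lie in $L_i$ and either belong to $B_i$ or have a neighbor in $Y_i$. Put $S=S'\cup Y_N$, and let $i(x)=i$ on $L_i\setminus S$. If an edge joins $L_i$ to $L_j$ with $i<j$, then its endpoint in $L_i$ belongs to $S'$. So the map $i$ is as required.

For $x\in L_i$, Claim \ref{cut} gives
\[\one_{B_i}(x)+\sum_{y\in Y_i,\ (x,y)\in G}w(x,y)\leq\delta+\dv\phi_i'(x).\]
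The flows $\phi_i'$ live on disjoint sets. So their sum $\phi'$ satisfies $|\phi'|\leq1$ and $\one_{S'}\leq K(\delta+\dv\phi')$ everywhere.

On $Y_i$ we have $\dv\phi_i''\leq\dv\phi_i\leq\one_{B_i}-\delta$, and elsewhere $\dv\phi_i''=0$. Since $Y_N\subseteq Y_i$, it follows that $\delta\one_{Y_N}\leq\one_{B_i}-\dv\phi_i''$ everywhere. Averaging over $i$, we get
\[\one_{Y_N}\leq\delta+\dv\phi'',\qquad\text{where }\phi''=-\frac1{\delta N}\sum_i\phi_i''.\]
Take $\phi=K\phi'+\phi''$.
\end{proof}

It is important that $M$ does not depend on $N$. This allows us to pass to a limit.

\begin{claim}\label{onesep}
There are a limit separator $W$ of $G$ and a flow $\phi$ such that $|\phi|\leq M$ and $\one_W\leq2K\delta+\dv\phi$.
\end{claim}
\begin{proof}
By recursion on $m$ we construct admissible maps $f_m:Z\to\{1,\dots,2d\}$, and sets $S_m$ and flows $\phi_m$ satisfying \eqref{small}, such that
\[W_{nm}=S_m\cup\{x:f_n(x)\neq f_m(x)\}\]
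is a separator whenever $n<m$.

Given $f_n$ for $n<m$, take $\ell\geq1$ with $m2^{-\ell}\leq\delta^2$. By Fact \ref{color} applied to a power of $G$, there is a Borel map $\chi$ from $Z$ to a finite set $Q$ that is injective on every $\ell$-path. For $h:Q\to\{1,\dots,2d\}$, let $B_h$ be the set of points at which there starts an $\ell$-path on which $h\circ\chi$ coincides with one of the maps $f_n$, $n<m$. For a given $x$, the proportion of those $h$ for which $x\in B_h$ is at most $md^\ell(2d)^{-\ell}\leq\delta^2$.

Claim \ref{layers} yields $S_m$, $\phi_m$ and a map $x\mapsto h_x$. Put $f_m(x)=h_x(\chi(x))$ outside $S_m$, and $f_m=1$ on $S_m$. On a component of $G\setminus W_{nm}$, the function $h_x$ is a fixed $h$, and $h\circ\chi=f_m=f_n$. As the component avoids $B_h$, it contains no $\ell$-path. Hence it is finite.

By (L2), the sets $\{x:f_n(x)\neq f_m(x)\}$ have empty limit. So $W=\lim_{n<m}W_{nm}$ equals $\lim_mS_m$, and we can take $\phi=\lim_m\phi_m$.
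\end{proof}

We now remove the flow by varying the weight, as in the multiplicative weights method.

\begin{claim}\label{many}
For every $\varepsilon\in(0,1)$ there are $N\geq 1$ and limit separators $W^0,\dots,W^{N-1}$ of $G$ such that each point lies in at most $\varepsilon N$ of them.
\end{claim}
\begin{proof}
Let $K=d+2$, $\delta=\varepsilon/(2K^2)$ and $M=K+1/\delta$. Choose $N$ so large that $\tau=K/(\varepsilon N)$ satisfies $\tau M\leq1$ and $\tau^2M^2K\leq1/N$. Note that $2K\delta\tau=1/N$. Starting with $t_0=0$, we construct flows $t_j$ and limit separators $W^j$ such that the functions $h_j(x)=\sum_{y:\,(x,y)\in G}e^{t_j(x,y)}$ satisfy
\begin{equation}\label{pot}
h_j+\tau\sum_{i<j}\one_{W^i}\leq d+\frac{2j}N\qquad(j\leq N).
\end{equation}

Suppose that \eqref{pot} holds for some $j<N$. Then $w=e^{t_j}$ is at most $K$, and by antisymmetry of $t_j$ it is at least $1/K$. Apply Claim \ref{onesep} with this weight to get $W^j$ and $\phi$. Put $t_{j+1}=t_j-\tau\phi$. Since $e^a\leq1+a+a^2$ for $|a|\leq1$,
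\[h_{j+1}\leq h_j-\tau\dv\phi+\tau^2M^2K\leq h_j-\tau\one_{W^j}+\frac2N.\]
This completes the induction. For $j=N$, \eqref{pot} gives $\sum_i\one_{W^i}\leq K/\tau=\varepsilon N$.
\end{proof}

\subsection{A finite improvement step}
This part concerns only finite-dimensional calculus. Put
\[\kappa=4(1+\log d),\qquad T=\lceil 2^{10}(\kappa+2)\rceil,\]
and let $\Sph$ be the unit sphere of $\mathbb R^{T+1}$. The sphere depends only on $d$.

\begin{defin}[Systems and loads]
A \emph{system of width $\ell$} consists of a set $V$ and an indexed family of $\ell$-element sets $\pi\subseteq V$, called \emph{clauses}, together with vectors $\xi_{\pi,v}\in\Sph$ for $v\in\pi$. We require that each $v\in V$ lie in at most $e^{\kappa\ell/4}/20$ clauses.

A \emph{state} consists of a map $c:V\to\Sph$ and, for each clause $\pi$, a vector $t_\pi\in\mathbb R^\pi$ whose coordinates sum to zero. Given a \emph{scale} $\Lambda\geq1$, put
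\begin{gather*}
\Sigma_\pi=\sum_{v\in\pi}\langle\xi_{\pi,v},c(v)\rangle,\qquad
H(t)=\frac12\log\Big(\frac1\ell\sum_{v\in\pi}e^{-t_v}\Big)-\frac1{2\ell}\sum_{v\in\pi}t_v,\\
r_{\pi,v}=\Lambda^{-1}\exp\big(\kappa(\Sigma_\pi-\ell/2)+t_{\pi,v}+H(t_\pi)\big).
\end{gather*}
The \emph{load} of $v$ is $\rho_v=\sum_{\pi\ni v}r_{\pi,v}$.
\end{defin}

Our aim is to make all $\Sigma_\pi$ small. The auxiliary vector $t_\pi$ determines how the clause $\pi$ divides its burden among its points.

The function $H$ is convex on $\mathbb R^\pi$, and $t_v+H(t)$ does not change when a constant is added to all coordinates of $t$. So we may ignore the normalization of $t_\pi$ when differentiating. For normalized $t$ we have $H(t)\geq0$ by Jensen's inequality. Thus an upper bound on the loads of the points of $\pi$ bounds the coordinates of $t_\pi$ from above, and hence confines $t_\pi$ to a compact set.

For a finite nonempty $P\subseteq V$, let $P^+$ be the union of $P$ and all the clauses meeting $P$. A \emph{$P$-modification} of a state changes only $c\upharpoonright P$ and the vectors $t_\pi$ of the clauses meeting $P$. It does not affect the loads outside $P^+$. Put $\Delta_v=-1$ for $v\in P$ and $\Delta_v=100$ for $v\in P^+\setminus P$.

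\begin{claim}\label{improve}
Let $\eta_0>0$, and let $z$ and $z+\eta_0\Delta$ both be functions from $P^+$ to $[1,3]$. Every state with $\rho\leq z$ on $P^+$ has a $P$-modification with $\rho\leq z+\eta_0\Delta$ on $P^+$.
\end{claim}

The proof combines a dimension count as in \cite{BF} with a second derivative test on a product of spheres as in \cite{MMMO}. Compare also the regularized potentials of \cite{PV}.

\begin{proof}
Let $n=|P^+|$ and $R>\log n$. For a $P$-modification of the given state and $\eta\in[0,\eta_0]$, put
\[\nu_v=\exp\big(R(\rho_v-z_v-\eta\Delta_v)\big),\qquad\Psi=\sum_{v\in P^+}\nu_v.\]
If $\Psi\leq n$, then $\rho\leq z+\eta\Delta+(\log n)/R\leq4$ on $P^+$. So the set where $\Psi\leq n$ is compact. It contains the given state with $\eta=0$. Take the largest $\eta$ occurring in this set, and a modification that minimizes $\Psi$ for this $\eta$. It suffices to prove that $\eta=\eta_0$, since the claim then follows by compactness as $R\to\infty$.

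Suppose that $\eta<\eta_0$. As $\eta$ cannot be increased, we have $\Psi=n$ and $\partial\Psi/\partial\eta\geq0$. Therefore
\begin{equation}\label{bdry}
\sum_{v\in P^+}\nu_v=n,\qquad\sum_{v\in P^+\setminus P}\nu_v\leq\frac n{100}.
\end{equation}
From $\nu\log\nu\geq\nu-1$ we get $\sum\nu_v\log\nu_v\geq0$, and so
\[\sum_{v\in P^+}\nu_v\rho_v\geq\sum_{v\in P^+}\nu_v(z_v+\eta\Delta_v)\geq n.\]
In the rest of the proof, $\pi$ ranges over the clauses meeting $P$. Put
\[\mu_\pi=\sum_{v\in\pi}\nu_vr_{\pi,v},\qquad\beta_v=\sum_{\pi\ni v}\mu_\pi\langle\xi_{\pi,v},c(v)\rangle\quad(v\in P^+).\]
The sum of all $\mu_\pi$ lies between $\sum_{v\in P}\nu_v\rho_v$ and $\sum_{v\in P^+}\nu_v\rho_v$. By \eqref{bdry} and $\rho\leq4$,
\begin{equation}\label{mass}
0.96\,n\leq\sum_\pi\mu_\pi\leq4n.
\end{equation}
We shall obtain contradictory estimates for $\sum_{v\in P}\beta_v$.

\medskip
\noindent\emph{First derivatives.} Put
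\[q_{\pi,v}=\frac{e^{-t_{\pi,v}}}{\sum_{u\in\pi}e^{-t_{\pi,u}}},\qquad p_{\pi,v}=-\partial_vH(t_\pi)=\frac12\Big(q_{\pi,v}+\frac1\ell\Big).\]
Both are probability vectors on $\pi$. The equation $\partial\Psi/\partial t_{\pi,v}=0$ reads
\begin{equation}\label{crit}
\nu_vr_{\pi,v}=\mu_\pi p_{\pi,v}.
\end{equation}
Since $p_{\pi,v}\geq1/(2\ell)$, it follows that
\begin{equation}\label{beta}
|\beta_v|\leq\sum_{\pi\ni v}\mu_\pi\leq2\ell\nu_v\rho_v\leq8\ell\nu_v.
\end{equation}

Equation \eqref{crit} also says that $t_\pi$ is a critical point of the convex function $t\mapsto\sum_{v\in\pi}\nu_v\exp(t_v+H(t))$, in which the $\nu_v$ are held fixed. So it is a minimum. Comparing with $t=0$, we get
\[\mu_\pi\leq e^{\kappa(\Sigma_\pi-\ell/2)}\sum_{v\in\pi}\nu_v.\]
By the bound on the number of clauses through a point, the sum of $\mu_\pi$ over the clauses with $\Sigma_\pi\leq\ell/4$ is therefore at most $n/20$. As $\Sigma_\pi\geq-\ell$ always, \eqref{mass} gives
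\[\sum_{v\in P^+}\beta_v=\sum_\pi\mu_\pi\Sigma_\pi\geq\frac\ell4\cdot0.96\,n-\frac{5\ell}4\cdot\frac n{20}>0.17\,\ell n.\]
By \eqref{bdry} and \eqref{beta}, the points outside $P$ contribute at most $0.08\,\ell n$. Hence
\begin{equation}\label{lower}
\sum_{v\in P}\beta_v>\frac{\ell n}{16}.
\end{equation}

We need one more consequence of \eqref{crit}. For $v\in\pi$, let $\alpha_{\pi,v}$ be the sum of $p_{\pi,u}$ over those $u\in\pi$ for which $\nu_u\geq\nu_v/4$. Then
\begin{equation}\label{alpha}
\sum_{v\in\pi}\frac1{\alpha_{\pi,v}}\leq8\ell.
\end{equation}
To see this, drop the index $\pi$. The product $r_vq_v$ does not depend on $v$, so by \eqref{crit} the numbers $\nu_v$ are proportional to $q_v(q_v+1/\ell)$. Thus $q_u\geq q_v/2$ implies $\nu_u\geq\nu_v/4$, and
\[\alpha_v\geq\frac12\sum_{u:\,q_u\geq q_v/2}q_u.\]
If $q_v\leq1/\ell$, this is at least $1/4$, so these points contribute at most $4\ell$ to \eqref{alpha}. For $k\geq0$, suppose that $n_k$ points satisfy $2^k/\ell<q_v\leq2^{k+1}/\ell$. Each of them has $\alpha_v\geq n_k2^k/(2\ell)$, so together they contribute at most $2\ell/2^k$. Summing over $k$ proves \eqref{alpha}.

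\medskip
\noindent\emph{Second derivatives.} For $j\in\mathbb Z$, let
\[P_j=\{v\in P:2^j\leq\nu_v<2^{j+1}\},\qquad U_j=\{u\in P^+:\nu_u\geq2^{j-2}\}.\]
Fix $j$. Let $\sigma=(\sigma_v)_{v\in P_j}$, where $\sigma_v$ is tangent to $\Sph$ at $c(v)$. These tuples form a Euclidean space of dimension $T|P_j|$. For a clause $\pi$ meeting $P_j$, put
\[g_\pi=\kappa\sum_{v\in\pi\cap P_j}\langle\xi_{\pi,v},\sigma_v\rangle,\qquad a_\pi=\sum_{u\in\pi\cap U_j}p_{\pi,u},\qquad\theta_\pi=\frac{g_\pi}{a_\pi}.\]
Note that $a_\pi\geq\alpha_{\pi,v}>0$ for all $v\in\pi\cap P_j$.

Move each $c(v)$, $v\in P_j$, along the geodesic with velocity $\sigma_v$. At the same time, for each $\pi$ meeting $P_j$, move $t_\pi$ along the line with velocity $\theta_\pi\one_{U_j}$. For such $\pi$ and $u\in\pi$, we have at time zero
\begin{align*}
(\log r_{\pi,u})'&=g_\pi+\theta_\pi\big(\one_{U_j}(u)-a_\pi\big)=\theta_\pi\one_{U_j}(u),\\
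(\log r_{\pi,u})''&\leq-\kappa\sum_{v\in\pi\cap P_j}\langle\xi_{\pi,v},c(v)\rangle|\sigma_v|^2+\theta_\pi^2a_\pi.
\end{align*}
For the inequality, note that the second derivative of $H$ in the direction $\one_{U_j}$ is half the variance of $\one_{U_j}$ with respect to $q_\pi$, which is at most $a_\pi$. Using $r''=r\big((\log r)''+((\log r)')^2\big)$ and \eqref{crit}, we obtain
\[\sum_{u\in P^+}\nu_u\rho_u''\leq Q_j(\sigma):=2\sum_{\pi\cap P_j\neq\emptyset}\frac{\mu_\pi g_\pi^2}{a_\pi}-\kappa\sum_{v\in P_j}\beta_v|\sigma_v|^2.\]

The derivatives $\rho_u'$ are linear in $\sigma$, and they vanish for $u\notin U_j$. So all of them vanish on a subspace of codimension at most $|U_j|$. On this subspace $\Psi''=R\sum_u\nu_u\rho_u''$, and $\Psi''\geq0$ by minimality. Hence the quadratic form $Q_j$ has at most $|U_j|$ negative eigenvalues. By \eqref{beta}, each eigenvalue is at least $-16\kappa\ell2^j$. Computing the trace, we get
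\[-16\kappa\ell\,2^j|U_j|\leq\tr Q_j\leq\sum_{v\in P_j}\Big(2\kappa^2\sum_{\pi\ni v}\frac{\mu_\pi}{\alpha_{\pi,v}}-\kappa T\beta_v\Big).\]
Now sum over $j$. We have $\sum_j2^j|U_j|\leq8\sum_u\nu_u=8n$. Together with \eqref{mass} and \eqref{alpha}, this yields
\[T\sum_{v\in P}\beta_v\leq(64\kappa+128)\,\ell n\leq\frac{T\ell n}{16},\]
which contradicts \eqref{lower}.
\end{proof}

\subsection{The exact construction}
We now combine Claims \ref{many} and \ref{improve}.

\begin{claim}\label{next}
Let $c_n:Z\to\Sph$, $n<m$, be admissible. There are $\ell$ and an admissible $c:Z\to\Sph$ such that for every $n<m$ and every $\ell$-path $\pi$ of $G$,
\begin{equation}\label{goal}
\sum_{v\in\pi}\langle c_n(v),c(v)\rangle\leq\frac{3\ell}4.
\end{equation}
\end{claim}
\begin{proof}
Take $\ell\geq1$ with $20m\ell\leq e^\ell$. Let $G'$ join distinct points at $G$-distance at most $2\ell$. This graph has bounded degree, so Claim \ref{many} applies to it. We get limit separators $W^j=\lim_sW^j_s$ of $G'$, $j<N$, such that each point lies in at most $N/200$ of them. For $s\in[\omega]^2$, let
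\[V_s=\{v\in Z: v\in W^j_s\text{ for at most }N/200\text{ values of }j\}.\]
Then $\lim_sV_s=Z$. It suffices to find, for each $s$, an admissible map $c^s:V_s\to\Sph$ satisfying \eqref{goal} for the paths inside $V_s$. Indeed, if we extend $c^s$ to $Z$ by a constant unit vector, then $c=\lim_sc^s$ is as required by (L1).

Fix $s$. Consider the system on $V_s$ that has one clause for each $n<m$ and each $\ell$-path $\pi$ inside $V_s$, with the vectors $c_n(v)$, $v\in\pi$. A point lies in at most $m\ell d^\ell\leq e^{\kappa\ell/4}/20$ clauses.

Suppose that we have an admissible state whose loads at some scale $\Lambda\geq1$ are at most $2$. We show how to get an admissible state whose loads at this scale are at most $8/5$. On $V_s$, define $z^0=2$ and
\[z^{j+1}_v=\begin{cases}z^j_v+100/N&\text{if }v\in W^j_s,\\ z^j_v-1/N&\text{otherwise.}\end{cases}\]
By the definition of $V_s$, we have $1\leq z^j\leq5/2$ for all $j\leq N$, and
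\[z^N\leq2+\frac12-\frac{199}{200}<\frac85.\]
So it is enough to pass from a state with $\rho\leq z^j$ to a state with $\rho\leq z^{j+1}$.

Let $P$ range over the nonempty intersections of $V_s$ with the components of $G'\setminus W^j_s$. These sets are finite and lie at $G$-distance more than $2\ell$ from each other. So the sets $P^+$ are pairwise disjoint, and $P^+\setminus P\subseteq W^j_s$. Apply Claim \ref{improve} with $z=z^j$ and $\eta_0=1/N$ to all the sets $P$ simultaneously. The points of $V_s$ outside all $P^+$ lie in $W^j_s$ and keep their loads. Hence the new state has $\rho\leq z^{j+1}$.

To make the new state admissible, we choose the modifications canonically. For each $P$, the modifications with $\rho\leq z^{j+1}$ on $P^+$ form a nonempty compact subset of a Euclidean space, whose coordinates we order using the order of $Z$. We take its lexicographically least element. The set is defined by finitely many closed conditions involving finitely many values of admissible functions, and its least element is a Borel function of these values.

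Loads at most $8/5$ at scale $\Lambda$ are loads at most $2$ at scale $4\Lambda/5$. Start with a constant map into $\Sph$, all $t_\pi=0$, and $\Lambda=(5/4)^k$, where $k$ is so large that $\Lambda\geq e^{\kappa\ell}$. Then all loads are at most $2$. After $k$ repetitions of the above procedure, all loads are at most $2$ at scale $1$. In every clause, $t_{\pi,v}\geq0$ for some $v$, and $H(t_\pi)\geq0$. Therefore $\exp(\kappa(\Sigma_\pi-\ell/2))\leq2$. As $\kappa\geq4$, this gives $\Sigma_\pi\leq3\ell/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainlem}]
Using Claim \ref{next} recursively, construct admissible maps $c_m:Z\to\Sph$ and the corresponding lengths $\ell_m$. For $n<m$, let
\[W_{nm}=\{x:\langle c_n(x),c_m(x)\rangle\leq3/4\}.\]
This set meets every $\ell_m$-path, so it is a separator. All the maps take values in the same compact sphere, so (L2) gives $\lim_{n<m}\langle c_n(x),c_m(x)\rangle=1$ for every $x$. Hence $\lim_{n<m}W_{nm}=\emptyset$.
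\end{proof}

This completes the proof of Theorem \ref{main}.
\bigskip

The relations in Theorem \ref{main} are generated by maps that respect equality modulo finite sets. We do not know whether this property alone rules out the behavior in Proposition \ref{turing}.

\begin{question}
Let a countable group act on $\Inf$ by Borel automorphisms of $E_0$. Is the orbit equivalence relation hyperfinite on a Ramsey conull Borel set?
\end{question}

It remains to prove Proposition \ref{turing} and Theorem \ref{introzf}.

\begin{proof}[Proof of Proposition \ref{turing}]
For every $w\in2^\omega$ there is a cube all of whose elements compute $w$. In $\Inf$, take the infinite subsets of the set of codes of initial segments of $w$. For partitions, fix two letters $a_0,a_1$. Take the condition that puts $2n$ into the block of $a_{w(n)}$ and has the odd numbers as singleton free blocks.

Let $D\subseteq2^\omega$ be the set of reals that are Turing equivalent to an element of $C$. By the Lusin--Novikov theorem, $D$ is Borel and there is a Borel map $f:D\to C$ with $f(x)\equiv_Tx$. By the first paragraph, $D$ meets every cone. Martin's cone theorem says that a Turing invariant Borel set either contains a cone or is disjoint from one. So $D$ contains the cone above some $w$.

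The map $x\mapsto f(w\oplus x)$ reduces Turing equivalence relative to $w$ to Turing equivalence on $C$. The former relation contains the orbit equivalence relation of the shift of $F_2$ on $2^{F_2}$, so it is not hyperfinite. The same map reduces arithmetic equivalence relative to $w$ to arithmetic equivalence on $C$. By the theorem of Slaman and Steel, arithmetic equivalence relative to any real is a universal countable Borel equivalence relation; see \cite{MSS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introzf}]
Let $\mathcal U$ be a nonprincipal ultrafilter on $\omega$. Omit the parameter $b$ and the word ``Borel'', and call every function admissible. Interpret the limit over $[\omega]^r$ as the limit along the Fubini power $\mathcal U^{\otimes r}$. In ZF, such limits exist in closed bounded subsets of Euclidean spaces, and they satisfy (L1) and (L2). The proofs of Lemma \ref{mainlem} and of \eqref{ultra} use no other properties of limits.

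These proofs also use no choice. Claim \ref{improve} is a statement of finite-dimensional calculus, and its proof works in ZF. All other objects are defined explicitly from $\mathcal U$, the action and the enumeration of $\Gamma$. We use the colorings described after Fact \ref{color}, the iterates of $\Theta$, the least suitable values of the integer parameters, and lexicographically least elements of compact sets. So \eqref{ultra} holds along $\mathcal U^{\otimes3}$. Identifying $[\omega]^3$ with $\omega$, we obtain $\mathcal V$ and the relations $F_n$.

Let $e_n(x)$ be the least element of the $F_n$-class of $x$. Declare $[x]_E<[y]_E$ if $e_n(x)<e_n(y)$ for $\mathcal V$-almost all $n$. This is a well-defined linear order of $Z/E$.

For (1), give each $F_n$-class its lexicographically least proper $k$-coloring, and take the limit along $\mathcal V$. Every edge lies inside an $F_n$-class for $\mathcal V$-almost all $n$, so the limit is a proper coloring.

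For (2), fix a point $y$ of the subshift. Put $f_n(x)=\gamma y$, where $\gamma$ is the unique element with $x=\gamma e_n(x)$. Then $f_n(\gamma'x)=\gamma'f_n(x)$ whenever $\gamma'x\,F_n\,x$. So the limit of the maps $f_n$ along $\mathcal V$ is equivariant.
\end{proof}

\end{document}
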